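\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\uC}{\underline{\C}}
\newcommand{\uH}{\underline{\Hcal}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Pair}{(\Scal,\Tcal),(\Ucal,\Vcal)}
\newcommand{\add}{\mathrm{add}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\xr}[1]{\xrightarrow{#1}}
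\newcommand{\dr}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\begin{document}

\title[General heart construction for linked cotorsion pairs]{General heart construction for linked cotorsion pairs on extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka proved that the heart of a twin cotorsion pair is semi-abelian, and Liu, Yang and Zhou that it is quasi-abelian. We replace the twin condition by a weaker one, and prove that the heart is then quasi-triangulated in the sense of Mochizuki, Nakaoka and Ogawa. The extension groups which vanish for a twin pair become negative extension groups of the heart. None of the three parts of our hypothesis can be dropped. We also determine when the heart is integral. Finally, for ambient categories with an $\infty$-categorical model, we show that the hearts are exactly the homotopy categories of quasi-abelian $\infty$-categories, and exactly the intervals between two $t$-structures.
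\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $\C=(\C,\EE,\mathfrak{s})$ be an extriangulated category \cite{NP}, for instance a triangulated or an exact category with $\EE=\Ext^1$. Subcategories are full, additive and closed under isomorphisms. A conflation realizing $\delta\in\EE(C,A)$ is written $A\to B\to C\dr{\delta}$. We denote by $\Xcal\ast\Ycal$ the class of middle terms of conflations with $A\in\Xcal$ and $C\in\Ycal$; this operation is associative. The closure of $\Xcal$ under direct summands is $\add(\Xcal)$, and $\Xcal/\Wcal$ is an ideal quotient. We use the following facts and their duals.

\begin{fact}\label{F}(\cite[(ET4), Propositions 3.3, 3.11, 3.15]{NP}, \cite[Proposition 1.20]{LN})
\begin{enumerate}
\item A conflation $A\to B\to C\dr{\delta}$ yields an exact sequence
\[ \C(C,-)\to\C(B,-)\to\C(A,-)\to\EE(C,-)\to\EE(B,-)\to\EE(A,-), \]
whose third map is $a\mapsto a_*\delta$.
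\item Conflations $A\xr{f}B\xr{f'}D\dr{\delta}$ and $B\xr{g}C\to F\dr{\rho}$ yield conflations $A\xr{gf}C\xr{h}E\dr{\delta'}$ and $D\xr{d}E\to F\dr{f'_*\rho}$ with $hg=df'$ and $d^*\delta'=\delta$.
\item Conflations $A_i\xr{x_i}B_i\xr{y_i}C\dr{\delta_i}$ $(i=1,2)$ yield conflations $A_1\xr{m}E\to B_2\dr{y_2^*\delta_1}$ and $A_2\to E\xr{e}B_1\dr{y_1^*\delta_2}$ with $em=x_1$.
\item Given $f\colon A\to D$ and conflations $A\xr{x}B\xr{y}C\dr{\delta}$ and $D\xr{d}E\xr{e}C\dr{f_*\delta}$, there is $r\colon B\to E$ with $rx=df$ and $er=y$ such that
\[ A\xr{\col{-f}{x}}D\oplus B\xr{(d\ r)}E\dr{e^*\delta} \]
is a conflation.
\end{enumerate}
\end{fact}

Two cotorsion pairs $\Pair$ form a \emph{twin} cotorsion pair if $\EE(\Scal,\Vcal)=0$. For triangulated $\C$, Nakaoka attached to such a pair a subquotient $\uH$ of $\C$, its \emph{heart}. He proved that $\uH$ is semi-abelian, and that it is integral if $\Ucal\subseteq\Scal\ast\Tcal$ or $\Tcal\subseteq\Ucal\ast\Vcal$ \cite[Theorems 5.4, 6.3]{N}. The construction has since been developed in two directions.
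\begin{enumerate}
\item {\bf Twin cotorsion pairs}. The heart is also semi-abelian for exact \cite{L} and extriangulated \cite{LN} categories. After partial results in \cite{Sh,HS}, Liu, Yang and Zhou \cite{LYZ} showed that it is always quasi-abelian: it has kernels and cokernels, and these are stable under pushouts and pullbacks, respectively. Liu and Zhou \cite{LZ} found a criterion for integrality.
\item {\bf $n$-cotorsion pairs}. Mochizuki, Nakaoka and Ogawa \cite{MNO} showed that the heart of an $n$-cotorsion pair on a triangulated category is an abelian $n$-truncated category, a special kind of quasi-triangulated category.
\end{enumerate}

We recall the notions in (2). A \emph{right triangulated} category \cite{BMa} is an additive category with an additive endofunctor $\Sigma$ and a class of \emph{right triangles} $A\to B\to C\to\Sigma A$, including all $0\to A\xr{1}A\to0$. The axioms are those of a triangulated category, except that $\Sigma$ need not be invertible and triangles rotate only to the right. Without the octahedral axiom, they already imply that $\mathrm{Hom}(-,Y)$ turns right triangles into long exact sequences. Hence the right triangle on a morphism is unique up to isomorphism; we call its third term the \emph{cone}. \emph{Left triangulated} categories, with an endofunctor $\Omega$, are dual.

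A \emph{pretriangulated} category \cite[II.1]{BR} has both structures and an adjunction $\Sigma\dashv\Omega$, with counit $\varepsilon$, satisfying the following condition and its dual.
\begin{itemize}
\item[(P)] Let $A\xr{f}B\xr{g}C\xr{h}\Sigma A$ be a right triangle and $\Omega C'\xr{e}A'\xr{p}B'\xr{q}C'$ a left triangle. If $\alpha\colon A\to\Omega C'$ and $\beta\colon B\to A'$ satisfy $\beta f=e\alpha$, there is $\gamma\colon C\to B'$ with $\gamma g=p\beta$ and $q\gamma=\varepsilon_{C'}\Sigma(\alpha)h$.
\end{itemize}

\begin{dfn}(\cite[Definition 1.2.1]{MNO})
A pretriangulated category $\A$ with an extriangulated structure $\FF$ is \emph{quasi-triangulated} if there are natural maps $\partial^+\colon\FF(C,A)\to\A(C,\Sigma A)$ and $\partial^-\colon\FF(C,A)\to\A(\Omega C,A)$ such that the following hold.
\begin{itemize}
\item[(Q1)] Each conflation $A\to B\to C\dr{\delta}$ is completed to a right triangle by $\partial^+\delta$, and to a left triangle by $\partial^-\delta$.
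\item[(Q2)] $\Sigma(\partial^-\delta)=-(\partial^+\delta)\varepsilon_C$.
\item[(Q3)] The middle morphism of any right triangle is a deflation, and that of any left triangle is an inflation.
\end{itemize}
\end{dfn}

Triangulated categories are quasi-triangulated. The quasi-triangulated categories with $\Sigma=0$ are precisely the quasi-abelian categories, with all kernel--cokernel pairs as conflations. A morphism is an \emph{$n$-epimorphism} if $\Sigma^{n-1}$ annihilates its cone, and \emph{$n$-monomorphisms} are dual. A quasi-triangulated category is \emph{abelian $n$-truncated} if $\Sigma^n=0$, all $n$-epimorphisms are deflations and all $n$-monomorphisms are inflations. For all this, see \cite[\S1.2]{MNO}.

Here we allow $\EE(\Scal,\Vcal)$ to be nonzero. We ask only that the two pairs be \emph{linked}: morphisms from $\Scal$ to $\Tcal$, from $\Ucal$ to $\Tcal$, and from $\Ucal$ to $\Vcal$ factor through $\Tcal\cap\Ucal$. This holds in (1), in (2), and in several situations covered by neither (Example \ref{ExLinked}). We prove the following.
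\begin{itemize}
\item[(A)] The heart of any linked pair on any extriangulated category is quasi-triangulated (Theorem \ref{ThmMain}). This fails if any one of the three factorization conditions is omitted (Example \ref{ExSharp}). For triangulated $\C$, the heart is an exact category if and only if the pair is twin (Corollary \ref{CorTwin}).
\item[(B)] The criterion of \cite{LZ} extends to linked pairs (Theorem \ref{ThmInt}). In particular the heart is integral if $\Tcal\ast\Ucal\subseteq\add(\Ucal\ast\Tcal)$. For twin pairs this is strictly weaker than Nakaoka's condition, and it produces every small integral quasi-abelian category (Corollary \ref{CorReal}).
\item[(C)] For categories with an $\infty$-categorical model, the hearts of linked pairs are exactly the homotopy categories of quasi-abelian $\infty$-categories, and exactly the intervals between two $t$-structures (Theorem \ref{ThmClass}).
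\end{itemize}
The theorems of \cite{LYZ} and \cite{MNO} quoted above are recovered in Corollary \ref{CorTwin} and Remark \ref{RemMNO}.

\section{Definition and basic properties}

A \emph{cotorsion pair} $(\Ucal,\Vcal)$ consists of subcategories closed under direct summands such that $\EE(\Ucal,\Vcal)=0$ and each $C\in\C$ has conflations $V\to U\to C$ and $C\to V'\to U'$ with $U,U'\in\Ucal$ and $V,V'\in\Vcal$. Then $\Ucal=\{C\mid\EE(C,\Vcal)=0\}$ and $\Vcal=\{C\mid\EE(\Ucal,C)=0\}$, so both are closed under extensions and retracts.

\begin{dfn}
Let $\Pair$ be any two cotorsion pairs, and put $\Wcal=\Tcal\cap\Ucal$. As in \cite{N,LN}, let $\C^-$ and $\C^+$ consist of the objects $X$ and $Y$, respectively, which admit conflations
\begin{equation}\label{Res}
X\xr{w^X}W^X\to S_X\dr{\sigma_X},\qquad V_Y\xr{v_Y}W_Y\xr{w_Y}Y\dr{\lambda_Y}
\end{equation}
with $W^X,W_Y\in\Wcal$, $S_X\in\Scal$ and $V_Y\in\Vcal$. We fix such conflations. Put $\Hcal=\C^-\cap\C^+$. An underline denotes passage to the ideal quotient by $\Wcal$, and $\uH=\Hcal/\Wcal$ is the \emph{heart}. We call $\Pair$ a \emph{linked pair} if
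\begin{equation}\label{Linked}
\uC(\Scal,\Tcal)=0,\qquad\uC(\Ucal,\Tcal)=0,\qquad\uC(\Ucal,\Vcal)=0.
\end{equation}
\end{dfn}

Passing to $\C^{\mathrm{op}}$ replaces $(\Scal,\Tcal,\Ucal,\Vcal)$ by $(\Vcal,\Ucal,\Tcal,\Scal)$ and preserves \eqref{Linked}. Thus every statement below has a dual, which we use freely.

\begin{dfn}
A conflation $A\xr{f}B\to C\dr{\delta}$, or its inflation $f$, is \emph{$\Wcal$-monic} if every morphism $a$ from $A$ to an object of $\Wcal$ factors through $f$, that is, satisfies $a_*\delta=0$. Such classes $\delta$ form a subfunctor $\EE^{\Wcal}\subseteq\EE$. Dually we define \emph{$\Wcal$-epic} conflations and $\EE_{\Wcal}$. Put $\FF=\EE^{\Wcal}\cap\EE_{\Wcal}$.
\end{dfn}

Each of these three subfunctors is an extriangulated structure on $\C$, by \cite[\S3.2]{HLN} (applied twice for $\FF$). Any conflation whose third term lies in $\Scal$ is $\Wcal$-monic, since $\EE(\Scal,\Wcal)=0$.

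\begin{lem}\label{LemBasic}
Let $X\in\C^-$ and $x\in\C(X,C)$.
\begin{enumerate}
\item $\ul{x}=0$ if and only if $x_*\sigma_X=0$.
\item $\col{x}{w^X}\colon X\to C\oplus W^X$ is a $\Wcal$-monic inflation.
\item If $A\xr{f}B\xr{g}C$ is a $\Wcal$-monic conflation, then $\uC(C,Y)\to\uC(B,Y)\to\uC(A,Y)$ is exact for any $Y\in\C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from $\EE(S_X,\Wcal)=0$ and Fact \ref{F}(1), and (2) from Fact \ref{F}(4). For (3), suppose $\ul{yf}=0$. As $f$ is $\Wcal$-monic, $yf=y'f$ for some $y'$ with $\ul{y}'=0$. Then $y-y'$ factors through $g$.
\end{proof}

\begin{prop}\label{PropLinked}
The pair $\Pair$ is linked if and only if the following hold.
\begin{itemize}
\item[(L1)] Each $U\in\Ucal$ has a conflation $U\to T\to S$ with $T\in\Tcal$ and $S\in\Scal\cap\Ucal$.
\item[(L2)] Each $T\in\Tcal$ has a conflation $V\to U\to T$ with $U\in\Ucal$ and $V\in\Vcal\cap\Tcal$.
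\end{itemize}
In this case the middle terms lie in $\Wcal$, and
\begin{equation}\label{Perp}
\C^-=\{X\mid\uC(X,\Tcal)=0\}\supseteq\Scal\cup\Ucal,\qquad
\C^+=\{Y\mid\uC(\Ucal,Y)=0\}\supseteq\Tcal\cup\Vcal.
\end{equation}
\end{prop}
\begin{proof}
In (L1), we have $T\in\Wcal$ because $\Ucal$ is closed under extensions. Since $\EE(S,\Tcal)=\EE(S,\Vcal)=0$, any morphism from $U$ to $\Tcal$ or to $\Vcal$ factors through $T$. With the dual argument, (L1) and (L2) give \eqref{Linked}.

Conversely assume \eqref{Linked}. Lemma \ref{LemBasic}(1) gives $\uC(\C^-,\Tcal)=0$. If $\uC(X,\Tcal)=0$, take a conflation $X\to T\to S$ with $T\in\Tcal$ and $S\in\Scal$. The exact sequence $\uC(S,T)\to\uC(T,T)\to\uC(X,T)$ has zero end terms. Hence $T\in\Wcal$ and $X\in\C^-$. By duality, \eqref{Perp} follows. Now let $U\in\Ucal\subseteq\C^-$ and $V\in\Vcal$. In the exact sequence $\C(U,V)\to\EE(S_U,V)\to\EE(W^U,V)=0$, the first map vanishes by Lemma \ref{LemBasic}(1). Thus $S_U\in\Ucal$, which proves (L1). Condition (L2) is dual.
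\end{proof}

\begin{ex}\label{ExLinked}
The following pairs are linked.
\begin{enumerate}
\item Any twin cotorsion pair, since then $\Scal\subseteq\Ucal$ and $\Vcal\subseteq\Tcal$.
\item Let $(\Ucal,\Tcal)$ be an \emph{$n$-cotorsion pair} on a triangulated category. Thus both classes are closed under summands, $\Ext^i(\Ucal,\Tcal)=0$ for $1\le i\le n$, and
\[ \C=\Ucal\ast\Tcal[1]\ast\cdots\ast\Tcal[n]=\Ucal[-n]\ast\cdots\ast\Ucal[-1]\ast\Tcal. \]
With $\Scal=\{C\mid\EE(C,\Tcal)=0\}$ and $\Vcal=\{C\mid\EE(\Ucal,C)=0\}$ we obtain two cotorsion pairs. For $U\in\Ucal$, decomposing $U[1]$ gives a conflation $U\to X\to U'$ with $U'\in\Ucal\subseteq\Scal$ and $X\in\Tcal\ast\Tcal[1]\ast\cdots\ast\Tcal[n-1]$. As $X\in\Ucal$, it has no nonzero morphism to $\Tcal[1]\ast\cdots\ast\Tcal[n-1]$, so $X\in\Tcal$. This is (L1), and (L2) is dual.
\item Any pair with $\Tcal=\Ucal$; the heart is $\C/\Tcal$. In a Hom-finite Krull--Schmidt triangulated category, $\Tcal$ can be any functorially finite subcategory closed under extensions and summands \cite[Proposition 2.3]{IY}. These quotients include those of Buan and Marsh \cite{BM}, and are known to be pretriangulated \cite{J}.
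\item Let $(\D_i^{\le0},\D_i^{\ge0})$, $i=1,2$, be $t$-structures with $\D_2^{\le-1}\subseteq\D_1^{\le0}$. Put $(\Scal,\Tcal)=(\D_1^{\le-1},\D_1^{\ge1})$ and $(\Ucal,\Vcal)=(\D_2^{\le-1},\D_2^{\ge1})$. Then $\Wcal=0$, and we call the heart $\D_1^{\le0}\cap\D_2^{\ge0}$ an \emph{interval}. The pair is twin only if also $\D_1^{\le0}\subseteq\D_2^{\le0}$. Examples are the categories $\Pcal((a,b])$ of a Bridgeland slicing, for all $a<b$.
\item Any pair with the reverse inclusion $\Ucal\subseteq\Scal$ and with $\Scal\cap\Tcal=\Ucal\cap\Vcal$. Indeed, each $T\in\Tcal$ has a conflation $T'\to S'\to T$ with $T'\in\Tcal$ and $S'\in\Scal\cap\Tcal\subseteq\Wcal$, and morphisms from $\Scal$ to $T$ factor through $S'$. The last condition in \eqref{Linked} is dual.
\end{enumerate}
\end{ex}

From now on, $\Pair$ is a linked pair unless stated otherwise. By \eqref{Perp}, the classes $\C^{\pm}$ and $\Hcal$ are closed under isomorphisms in $\uC$.

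\begin{lem}\label{LemClosed}
Let $A\to B\to C\dr{\delta}$ be a $\Wcal$-monic conflation with $A\in\C^-$. Then $B\in\C^-$ if and only if $C\in\C^-$.
\end{lem}
\begin{proof}
The ``if'' part follows from \eqref{Perp} and Lemma \ref{LemBasic}(3). Let $B\in\C^-$. The dual of Fact \ref{F}(3) gives conflations $B\to E\to S_A$ and $W^A\to E\to C$, the latter realizing $(w^A)_*\delta=0$. By the ``if'' part, $W^A\oplus C\cong E\in\C^-$.
\end{proof}

\section{Adjoints}

The following construction is that of \cite[\S3]{N}, with (L1) in place of the twin condition.

\begin{dfn}\label{DefZ}
For $C\in\C$, take a conflation $V\to U\xr{a}C\dr{\lambda}$ with $U\in\Ucal$ and $V\in\Vcal$. Then take a conflation $U\to W\to S\dr{\sigma}$ with $W\in\Wcal$ and $S\in\Scal\cap\Ucal$. Fact \ref{F}(2) gives conflations
\[ V\to W\to Z_C\dr{\lambda'},\qquad C\xr{z_C}Z_C\to S\dr{a_*\sigma} \]
with $z_C^*\lambda'=\lambda$, and Fact \ref{F}(4) gives a $\Wcal$-monic conflation
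\begin{equation}\label{ZConf}
U\to C\oplus W\xr{(z_C\ r)}Z_C.
\end{equation}
If $C\in\C^+$, we choose $U=W=W_C$, $S=0$, $Z_C=C$ and $z_C=1$.

Dually we define $k_C\colon K_C\to C$. It fits into a conflation
\begin{equation}\label{KConf}
K_C\xr{\col{k_C}{r'}}C\oplus W'\to T\qquad(W'\in\Wcal,\ T\in\Tcal).
\end{equation}
\end{dfn}

\begin{prop}\label{PropZ}
Let $C\in\C$.
\begin{enumerate}
\item $Z_C\in\C^+$. If $C\in\C^-$, then $Z_C\in\Hcal$.
\item $-\circ\ul{z}_C\colon\uC(Z_C,Y)\to\uC(C,Y)$ is bijective for any $Y\in\C^+$.
\item $Z_C\in\Wcal$ if and only if $C\in\Ucal$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) follows from the two conflations defining $Z_C$ and Lemma \ref{LemClosed}.

(2) Since $S\in\Ucal$, we have $\uC(S,Y)=0$, so the map is injective by Lemma \ref{LemBasic}(3). For $y\colon C\to Y$, the composite $ya$ factors through $\Wcal$ by \eqref{Perp}. Hence $y_*a_*\sigma=0$, and $y$ factors through $z_C$.

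(3) If $Z_C\in\Wcal$, then $\lambda'=0$. So $\lambda=0$ and $C$ is a summand of $U$. If $C\in\Ucal$, then $\uC(Z_C,Z_C)\cong\uC(C,Z_C)=0$.
\end{proof}

\begin{cor}
The assignment $C\mapsto Z_C$ defines a left adjoint $\tau^+$ of $\uC^+\hookrightarrow\uC$, and $C\mapsto K_C$ a right adjoint $\tau^-$ of $\uC^-\hookrightarrow\uC$. They restrict to functors $\tau^+\colon\uC^-\to\uH$ and $\tau^-\colon\uC^+\to\uH$ which are the identity on $\uH$.
\end{cor}

\section{$\uH$ is pretriangulated}

We start from the extriangulated form of a theorem of \cite{BMa}.

\begin{fact}\label{FactRight}(\cite[\S3]{ZZ}, \cite[\S3]{T})
Let $\A$ be extriangulated, and let $\Wcal$ be a subcategory of injective objects. Suppose that each $X\in\A$ has a conflation $X\to W\to\Sigma_0X\dr{\sigma_X}$ with $W\in\Wcal$. Then $\A/\Wcal$ is right triangulated. For $f\colon X\to X'$, one has $\Sigma_0\ul{f}=\ul{s}$ whenever $s^*\sigma_{X'}=f_*\sigma_X$. The right triangles are the sequences isomorphic to some $(\ul{f},\ul{g},\ul{h})$, where $X\xr{f}X'\xr{g}X''\dr{h^*\sigma_X}$ is a conflation.
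\end{fact}

By Lemma \ref{LemClosed}, $(\C^-,\EE^{\Wcal})$ is extriangulated. Since $\Scal\subseteq\C^-$, Fact \ref{FactRight} applies to it. Thus $\uC^-$ is right triangulated with $\Sigma_0X=S_X$. Dually, $\uC^+$ is left triangulated with $\Omega_0Y=V_Y$. The next lemma relates the two structures.

\begin{lem}\label{LemMate}
For $X\in\C^-$ and $Y\in\C^+$, the maps $\ul{a}\mapsto a_*\sigma_X$ and $\ul{c}\mapsto-c^*\lambda_Y$ are bijections
\[ \uC(X,\Omega_0Y)\xr{\cong}\EE(S_X,V_Y)\xleftarrow{\cong}\uC(\Sigma_0X,Y). \]
The resulting bijection between the outer terms is natural in $X$ and $Y$.
\end{lem}
\begin{proof}
The maps are well defined and injective by Lemma \ref{LemBasic}(1) and its dual. They are surjective since $\EE(W^X,V_Y)=0=\EE(S_X,W_Y)$. Thus $\ul{a}$ corresponds to $\ul{c}$ exactly when the self-dual equation
\begin{equation}\label{Mate}
a_*\sigma_X+c^*\lambda_Y=0
\end{equation}
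holds. If $f\colon X'\to X$ and $s^*\sigma_X=f_*\sigma_{X'}$, applying $s^*$ to \eqref{Mate} gives $(af)_*\sigma_{X'}+(cs)^*\lambda_Y=0$. This is naturality in $X$, and naturality in $Y$ is dual.
\end{proof}

\begin{dfn}
Define endofunctors of $\uH$ by $\Sigma=\tau^+\Sigma_0$ and $\Omega=\tau^-\Omega_0$. They are adjoint by means of
\begin{equation}\label{Adj}
\uH(\Sigma A,B)\cong\uC(\Sigma_0A,B)\cong\EE(S_A,V_B)\cong\uC(A,\Omega_0B)\cong\uH(A,\Omega B).
\end{equation}
\end{dfn}

\begin{lem}\label{LemTheta}
For $X\in\C^-$, the natural morphism $\theta_X=\tau^+\Sigma_0(\ul{z}_X)\colon\tau^+\Sigma_0X\to\Sigma\tau^+X$ is an isomorphism.
\end{lem}
\begin{proof}
For $H\in\Hcal$, Lemma \ref{LemMate} identifies $\uC(\Sigma_0\ul{z}_X,H)$ with $\uC(\ul{z}_X,V_H)$. The latter is bijective by Proposition \ref{PropZ}, because $V_H\in\Vcal\subseteq\C^+$. Now apply the Yoneda lemma in $\uH$.
\end{proof}

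\begin{dfn}
The \emph{image} of a right triangle $X\xr{\ul{f}}X'\xr{\ul{g}}X''\xr{\ul{h}}\Sigma_0X$ of $\uC^-$ is the sequence $(\tau^+\ul{f},\ \tau^+\ul{g},\ \theta_X\tau^+\ul{h})$. A \emph{right triangle} of $\uH$ is a sequence isomorphic to such an image. \emph{Left triangles} are defined dually.
\end{dfn}

\begin{prop}\label{PropRight}
The category $\uH$ is right triangulated. Every right triangle is isomorphic to one of the form
\begin{equation}\label{Std}
A\xr{\ul{f}}B\xr{\ul{z_Mg}}Z_M\xr{\tau^+\ul{h}}\Sigma A,
\end{equation}
where $A\xr{f}B\xr{g}M\dr{h^*\sigma_A}$ is a $\Wcal$-monic conflation with $A,B\in\Hcal$.
\end{prop}
\begin{proof}
Since $\theta$ is natural, a morphism of right triangles in $\uC^-$ induces a morphism of their images. Given a right triangle on $\ul{f}\colon X\to X'$ in $\uC^-$, complete $(\ul{z}_X,\ul{z}_{X'})$ to a morphism $(\ul{z}_X,\ul{z}_{X'},t)$ from it to a right triangle of $\uC^-$ on $\tau^+\ul{f}$. By Lemma \ref{LemTheta} and the five lemma, $\uC(t,H)$ is bijective for all $H\in\Hcal$. Hence $\tau^+t$ is invertible, and the two images are isomorphic. This proves the second assertion.

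Trivial triangles are their own images, and every morphism of $\uH$ starts a right triangle. The image of a rotated triangle is isomorphic, through $\theta_X$, to the rotation of the image. To complete a commutative square to a morphism of right triangles, we may take both triangles in the form \eqref{Std}; we then complete the square in $\uC^-$ and apply $\tau^+$.

In particular, right triangles on a given morphism are unique up to isomorphism. So the octahedral axiom for composable morphisms of $\uH$ needs to be checked for only one choice of triangles. Form their octahedron in $\uC^-$ and apply $\tau^+$. By the naturality of $\theta$, the images of its four triangles form an octahedron in $\uH$.
\end{proof}

\begin{thm}\label{ThmPre}
The heart of a linked pair is pretriangulated.
\end{thm}
\begin{proof}
By Proposition \ref{PropRight} and duality, only (P) remains. We may take the right triangle to be \eqref{Std}, and the left triangle to be
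\[ \Omega C'\xr{\tau^-\ul{e}}K_L\xr{\ul{pk_L}}B'\xr{\ul{q}}C', \]
where $L\xr{p}B'\xr{q}C'\dr{e_*\lambda_{C'}}$ is a conflation with $B',C'\in\Hcal$. Let $\alpha\colon A\to\Omega C'$ and $\beta\colon B\to K_L$ satisfy $\beta\ul{f}=(\tau^-\ul{e})\alpha$. Choose $a\colon A\to V_{C'}$, $b\colon B\to L$ and $c\colon S_A\to C'$ with
\[ \ul{a}=\ul{k}_{V_{C'}}\alpha,\qquad\ul{b}=\ul{k}_L\beta,\qquad\ul{c}=\varepsilon_{C'}\Sigma(\alpha)\ul{z}_{S_A}. \]
Then $\ul{bf}=\ul{ea}$, and $a_*\sigma_A=-c^*\lambda_{C'}$ by the definition of the adjunction. Since $f$ is $\Wcal$-monic, we can arrange $bf=ea$ without changing $\ul{b}$, and we can find $w\colon B\to W_{C'}$ with $wf=-v_{C'}a$. Fact \ref{F}(4) gives a conflation
\[ V_{C'}\xr{\col{-e}{v_{C'}}}L\oplus W_{C'}\xr{(p\ r)}B'\dr{q^*\lambda_{C'}}, \]
and $\col{b}{w}f=\col{-e}{v_{C'}}(-a)$. By axiom (ET3) of \cite{NP}, there is $d\colon M\to B'$ with
\[ dg=pb+rw,\qquad d^*q^*\lambda_{C'}=-a_*h^*\sigma_A=h^*c^*\lambda_{C'}. \]
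Thus $\ul{dg}=\ul{pb}$, and $\ul{qd}=\ul{ch}$ by the dual of Lemma \ref{LemBasic}(1). Applying $\tau^+$ to these two equations shows that $\gamma=\tau^+\ul{d}$ is as required.
\end{proof}

\section{$\uH$ is quasi-triangulated}

By Lemma \ref{LemClosed} and its dual, $\Hcal$ is closed under extensions in $(\C,\FF)$, and the objects of $\Wcal$ are projective and injective there. By \cite[Proposition 3.30]{NP}, $(\uH,\FF)$ is extriangulated, its conflations being, up to isomorphism, the images of those of $(\Hcal,\FF)$. For twin pairs this is the structure used in \cite{LYZ}, where the idea of adding $w_C$ in Lemma \ref{LemDefl} also appears.

\begin{dfn}\label{DefPartial}
Let $A,C\in\Hcal$ and $\delta\in\FF(C,A)$. Since $(w^A)_*\delta=0$ and $w_C^*\delta=0$, we can write $\delta=h^*\sigma_A=e_*\lambda_C$, and $\ul{h},\ul{e}$ are unique by Fact \ref{F}(1) and its dual. Put $\partial^+\delta=\tau^+\ul{h}$ and $\partial^-\delta=\tau^-\ul{e}$.
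\end{dfn}

\begin{lem}\label{LemDefl}
Let $X\to B\xr{g}C$ be a $\Wcal$-monic conflation with $X\in\C^-$ and $B,C\in\Hcal$. Then $\ul{g}$ is a deflation in $\uH$.
\end{lem}
\begin{proof}
The morphism $(g\ w_C)$ is the composite of $g\oplus1_{W_C}$ and the split deflation $(1\ w_C)$, so it is a deflation of $(\C^-,\EE^{\Wcal})$. Thus there is a $\Wcal$-monic conflation $K\to B\oplus W_C\xr{(g\ w_C)}C$ with $K\in\C^-$. It is $\Wcal$-epic because $w_C$ is. The dual of Lemma \ref{LemClosed} gives $K\in\C^+$, so this is a conflation of $(\Hcal,\FF)$.
\end{proof}

\begin{thm}\label{ThmMain}
For any linked pair on an extriangulated category, $\uH$ is quasi-triangulated, and $\uH(\Sigma A,B)\cong\EE(S_A,V_B)$ for all $A,B\in\Hcal$.
\end{thm}
\begin{proof}
The isomorphism is \eqref{Adj}. The maps $\partial^{\pm}$ are additive, and natural by the description of $\Sigma_0$ and $\Omega_0$ on morphisms. Condition (Q1) holds by the definition of right and left triangles.

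For (Q2), use the notation of Definition \ref{DefPartial} and write $k\colon K=\Omega C\to V_C$ for $k_{V_C}$. We have $\varepsilon_C=\tau^+\ul{c}$, where $c\colon S_K\to C$ satisfies $k_*\sigma_K=-c^*\lambda_C$. Therefore
\[ (ek)_*\sigma_K=-c^*e_*\lambda_C=-(hc)^*\sigma_A, \]
so $\Sigma_0(\ul{ek})=-\ul{hc}$. As $\ul{ek}=\partial^-\delta$, applying $\tau^+$ gives (Q2).

For (Q3), by duality it suffices to treat a right triangle \eqref{Std}. Take the conflation \eqref{ZConf} for $M$. Both $g\oplus1_W$ and $(z_M\ r)$ are deflations of $(\C^-,\EE^{\Wcal})$, hence so is their composite $(z_Mg\ \ r)\colon B\oplus W\to Z_M$. By Lemma \ref{LemDefl}, $\ul{z_Mg}$ is a deflation in $\uH$.
\end{proof}

For $n\ge1$, put $\Ucal^{(n)}=\{X\in\C^-\mid\Sigma_0^{n-1}X\in\Ucal\}$ and $\Tcal^{(n)}=\{Y\in\C^+\mid\Omega_0^{n-1}Y\in\Tcal\}$.

\begin{prop}\label{PropTrunc}
\begin{enumerate}
\item If $\Scal\subseteq\Ucal^{(n)}$, then $\Sigma^n=0$. The converse holds when $\C$ is triangulated.
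\item If $\Scal=\Ucal^{(n)}$ and $\Vcal=\Tcal^{(n)}$, then $\uH$ is abelian $n$-truncated.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{PropZ}(3) and Lemma \ref{LemTheta}, an object $X\in\C^-$ lies in $\Ucal^{(n)}$ if and only if $\Sigma^{n-1}\tau^+X=0$.

(1) The first claim follows from $\Sigma A=\tau^+S_A$. If $\C$ is triangulated and $S\in\Scal$, the conflation $S[-1]\to0\to S$ shows that $S[-1]\in\C^-$ and $\tau^+S\cong\Sigma\tau^+(S[-1])$. This gives the converse.

(2) Up to isomorphism, an $n$-epimorphism is $\ul{g}$ for a conflation $B\xr{g}C\xr{s}S\dr{\mu}$ with $B,C\in\Hcal$ and $S\in\Ucal^{(n)}=\Scal$. The dual of Fact \ref{F}(2) gives a conflation $K\to W_C\to S\dr{\nu}$ and $x\colon K\to B$ with $x_*\nu=\mu$. Then $K\in\C^-$, and Fact \ref{F}(4) gives a $\Wcal$-monic conflation $K\to B\oplus W_C\xr{(g\ r)}C$. So $\ul{g}$ is a deflation by Lemma \ref{LemDefl}. The claim on $n$-monomorphisms is dual.
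\end{proof}

\begin{cor}\label{CorTwin}
Consider the following conditions on a linked pair.
\begin{enumerate}
\item It is a twin cotorsion pair.
\item $\Sigma=0$; in particular $\uH$ is quasi-abelian.
\item $(\uH,\FF)$ is an exact category.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$, and all three are equivalent when $\C$ is triangulated.
\end{cor}
\begin{proof}
Condition (1) says $\Scal\subseteq\Ucal^{(1)}$, so Proposition \ref{PropTrunc} compares (1) and (2). We recalled $(2)\Rightarrow(3)$ in \S1. By (Q3) for $A\to0\to\Sigma A\to\Sigma A$, the morphism $0\to\Sigma A$ is a deflation. Under (3) it is epimorphic, so $\Sigma A=0$.
\end{proof}

\begin{rem}\label{RemMNO}
In Example \ref{ExLinked}(2), $\Ucal$ consists of the objects $C$ with $\Ext^i(C,\Tcal)=0$ for $1\le i\le n$. For these $i$, and for $X\in\C^-$ and $T\in\Tcal$, dimension shifting along \eqref{Res} gives $\Ext^i(\Sigma_0^{n-1}X,T)\cong\Ext^1(\Sigma_0^{n-i}X,T)$. This is zero for $i<n$ and is $\Ext^1(X,T)$ for $i=n$. Hence $\Ucal^{(n)}=\Scal$, and dually $\Tcal^{(n)}=\Vcal$. So the heart is abelian $n$-truncated, as in \cite[Theorem 2.4.15]{MNO}.
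\end{rem}

Theorem \ref{ThmMain} does not extend to arbitrary pairs of cotorsion pairs.

\begin{ex}\label{ExSharp}
None of the three conditions in \eqref{Linked} can be omitted, even for triangulated $\C$.

(1) Let $\C$ be the derived category of abelian groups. Put $\Scal=\{F[1]\mid F\text{ free}\}$, $\Tcal=\{C\mid H^0C=0\}$ and $(\Ucal,\Vcal)=(0,\C)$. Here $(\Scal,\Tcal)$ is a cotorsion pair, since a morphism $F\to C$ which is surjective on $H^0$ has its cone in $\Tcal$. The last two conditions in \eqref{Linked} hold, and $\uH$ is the category of free abelian groups. Let $F_1\to F_0$ be a free presentation of $\mathbb{Z}^{\mathbb{N}}$. A weak cokernel of it in $\uH$ would give a map from $\mathbb{Z}^{\mathbb{N}}$ to a free group through which all coordinate projections factor. This map would be injective, contrary to Baer's theorem that $\mathbb{Z}^{\mathbb{N}}$ is not free. So $\uH$ has no pretriangulated structure. The opposite category gives an example in which only the third condition fails.

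(2) Let $R=k[x,y]$ for a field $k$, and let $\D$ be the category of perfect complexes over $R$. Let $\D_1$ be the standard $t$-structure, and $\D_2$ its transform under $\mathrm{RHom}_R(-,R)$. Then $\D_2^{\le0}\subseteq\D_1^{\le2}$ and $\D_1^{\le0}\cap\D_2^{\ge0}=\mathrm{proj}\,R$. Let $\Gamma$ be the path algebra over $R$ of an oriented $2$-cycle, with arrows of degrees $0$ and $-2$, modulo the paths of length two. Regard it as a dg algebra with zero differential, and let $\C$ be its perfect derived category.

The projectives $P_1,P_2$ at the two vertices give fully faithful functors $i_a=-\otimes_RP_a\colon\D\to\C$ with right adjoints $r_a=\mathrm{RHom}_\Gamma(P_a,-)$. We number the vertices so that $r_2i_1\cong\mathrm{id}$ and $r_1i_2\cong[2]$. Each $(i_a\D_a^{\le0},r_a^{-1}\D_a^{\ge0})$ is a $t$-structure on $\C$, with truncation $i_a\tau_a^{\le0}r_aC\to C$. The cotorsion pairs
\[ (\Scal,\Tcal)=(i_1\D_1^{\le-1},r_1^{-1}\D_1^{\ge1}),\qquad(\Ucal,\Vcal)=(i_2\D_2^{\le-1},r_2^{-1}\D_2^{\ge1}) \]
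therefore satisfy the first and third conditions. Since $r_1\Ucal\subseteq\D_1^{\le-1}$, we have $\Wcal=0$. Thus $\uH=i_1(\D_1^{\le0}\cap\D_2^{\ge0})\simeq\mathrm{proj}\,R$, with $\FF=0$. If $(\uH,\FF)$ were quasi-triangulated, $(x\ y)\colon R^2\to R$ would have a weak kernel which is a split monomorphism. But its kernel is not a direct summand of $R^2$.
\end{ex}

\section{The case where $\uH$ becomes integral}

\begin{dfn}
A pretriangulated category is \emph{left integral} if, in any left triangle
\[ \Omega D\to A\xr{\col{\beta}{\alpha}}C\oplus B\xr{(\varphi\ \psi)}D \]
in which $\varphi$ is a $1$-epimorphism, so is $\alpha$. It is \emph{integral} if it also satisfies the dual condition.
\end{dfn}

When $\Sigma=0$, left integrality says that epimorphisms are stable under pullbacks. So this extends the notion of \cite{R} used in \cite{N}.

Following \cite{LZ}, let $\Ucal_{\mathrm{epi}}$ consist of those $U\in\Ucal$ which admit a $\Wcal$-monic conflation
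\begin{equation}\label{Epi}
C\xr{d}D\xr{u}U\dr{\mu}\qquad(C,D\in\Hcal).
\end{equation}
By Propositions \ref{PropZ}(3) and \ref{PropRight}, the $1$-epimorphisms of $\uH$ are, up to isomorphism, exactly these morphisms $\ul{d}$. For twin pairs the next theorem is \cite[Theorem 3.1]{LZ}, whose proof we adapt.

\begin{thm}\label{ThmInt}
The heart of a linked pair is left integral if and only if $\C^-\cap(\Tcal\ast\Ucal_{\mathrm{epi}})\subseteq\Ucal$.
\end{thm}
\begin{proof}
Assume the inclusion. We may suppose that $\varphi=\ul{d}$ as in \eqref{Epi}, and that $\psi=\ul{b}$ for a $\Wcal$-epic deflation $b\colon B\to D$, by the dual of Lemma \ref{LemBasic}(2). The dual of Fact \ref{F}(2) gives a conflation $Q\xr{i}B\xr{ub}U\dr{\nu}$ and $c\colon Q\to C$ with $dc=bi$ and $c_*\nu=\mu$. Fact \ref{F}(4) then gives a conflation
\[ Q\xr{\col{-c}{i}}C\oplus B\xr{(d\ b')}D \]
with $b'i=bi$ and $ub'=ub$. By the first equation $b-b'$ factors through $U$, so $\ul{b}'=\ul{b}$. By the second it factors through $d$, so $b$ factors through $(d\ b')$ and the conflation is $\Wcal$-epic. Hence $Q\in\C^+$. By the uniqueness of left triangles, we may take $A=K_Q$ and $\alpha=\ul{ik_Q}$.

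Using \eqref{KConf}, we represent $\alpha$ by the composite of inflations
\[ A\xr{\col{1}{w^A}}A\oplus W^A\to Q\oplus W'\oplus W^A\xr{i\oplus1\oplus1}B\oplus W'\oplus W^A. \]
The third terms of their conflations are $W^A$, an object of $\Tcal$, and $U$. So the third term $N$ for the composite lies in $\Tcal\ast\Ucal_{\mathrm{epi}}$. The composite has $w^A$ as a component, hence is $\Wcal$-monic, and $N\in\C^-$ by Lemma \ref{LemClosed}. Thus $N\in\Ucal$, and $\alpha$ is a $1$-epimorphism.

Conversely, assume that $\uH$ is left integral. Let $T\to N\to U$ be a conflation with $T\in\Tcal$, $N\in\C^-$ and $U$ as in \eqref{Epi}. Fact \ref{F}(3) gives a $\Wcal$-monic conflation $C\xr{m}B\to N$ and a conflation $T\to B\xr{b}D$, with $bm=d$. By Lemma \ref{LemClosed}, $B\in\C^-$. Fact \ref{F}(3) also gives conflations $T\to E\to W_D$ and $V_D\to E\to B$. Here $E\in\Tcal$, and each morphism from $\Ucal$ to $B$ lifts to $E$. So $\uC(\Ucal,B)=0$, and $B\in\Hcal$.

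For $X\in\Hcal$, the map $b_*\colon\EE(S_X,B)\to\EE(S_X,D)$ is injective since $\EE(S_X,T)=0$. Hence $\ul{b}$ is monomorphic by Lemma \ref{LemBasic}(1). In a left triangle on $(\ul{d}\ \ul{b})$ we therefore have $\alpha=-\ul{m}\beta$. As $\alpha$ has zero cone, it is epimorphic, and so is $\ul{m}$. As $\ul{d}$ has zero cone, $\Sigma\ul{d}=\Sigma\ul{b}\,\Sigma\ul{m}$ is invertible, so $\Sigma\ul{m}$ is a split monomorphism. The long exact sequence now shows that the cone $Z_N$ of $\ul{m}$ is zero. Thus $N\in\Ucal$.
\end{proof}

\begin{cor}\label{CorInt}
The heart of a linked pair is integral if
\begin{equation}\label{Swap}
\Tcal\ast\Ucal\subseteq\add(\Ucal\ast\Tcal).
\end{equation}
\end{cor}
\begin{proof}
Since \eqref{Swap} is self-dual, it suffices to show $\C^-\cap\add(\Ucal\ast\Tcal)\subseteq\Ucal$. Let $U\xr{u}E\to T$ be a conflation with $U\in\Ucal$ and $T\in\Tcal$, and let $N\xr{i}E\xr{p}N$ be the identity of $N\in\C^-$. As $\EE(S_N,T)=0$, we have $i_*\sigma_N=u_*\rho$ for some $\rho\in\EE(S_N,U)$. The morphism $z_Npu$ factors through $\Wcal$, so $(z_N)_*\sigma_N=(z_Npu)_*\rho=0$. Hence $\ul{z}_N=0$, and $N\in\Ucal$ by Proposition \ref{PropZ}.
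\end{proof}

\begin{ex}
Condition \eqref{Swap} holds whenever $\Tcal=\Ucal$, so all quotients in Example \ref{ExLinked}(3) are integral. It also holds for a twin pair with $\Ucal\subseteq\Scal\ast\Tcal$, since $\EE(\Scal,\Tcal)=0$ gives
\[ \Tcal\ast\Ucal\subseteq\Tcal\ast\Scal\ast\Tcal\subseteq\Scal\ast\Tcal\subseteq\Ucal\ast\Tcal. \]
Dually, it holds for a twin pair with $\Tcal\subseteq\Ucal\ast\Vcal$.
\end{ex}

\section{The categories which arise as $\uH$}

We call an extriangulated category \emph{topological} if it is an extension-closed subcategory of the homotopy category $h\mathbf{A}$ of a small stable $\infty$-category $\mathbf{A}$. Up to equivalence, this includes small exact categories and small algebraic triangulated categories.

An \emph{exact $\infty$-category} \cite{Ba} is an additive $\infty$-category with classes of inflations and deflations, subject to the following conditions and their duals. Inflations include the equivalences and all $0\to A$, and are closed under composition. Pushouts of inflations exist and are inflations. The pullback square of an inflation and a deflation is the pushout square of an inflation and a deflation.

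\begin{fact}\label{FactInf}
Let $\mathbf{E}$ be a small exact $\infty$-category.
\begin{enumerate}
\item (\cite{NP2}; see also \cite{BT}) The category $h\mathbf{E}$ is extriangulated, extensions being equivalence classes of exact sequences. For stable $\mathbf{E}$ this is the usual triangulated structure. Exact functors induce extriangulated functors.
\item (\cite{K}) $\mathbf{E}$ is equivalent to a full extension-closed subcategory of a small stable $\infty$-category, in such a way that its exact sequences are the cofibre sequences with terms in $\mathbf{E}$.
\end{enumerate}
\end{fact}

\begin{dfn}
An exact $\infty$-category is \emph{quasi-abelian} if every morphism $A\to B$ has a fibre $F\to A$ and a cofibre $B\to C$, and these are an inflation and a deflation, respectively.
\end{dfn}

Nerves of quasi-abelian categories and stable $\infty$-categories are examples.

\begin{lem}\label{LemExact}
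Let $\mathbf{B}$ be an additive $\infty$-category with an extriangulated structure on $h\mathbf{B}$. Suppose each conflation lifts to a sequence which is both a fibre and a cofibre sequence. Then the inflations and deflations make $\mathbf{B}$ an exact $\infty$-category.
\end{lem}
\begin{proof}
The conditions on equivalences, zero objects and composition hold in any extriangulated category. The pushout of an inflation $x\colon A\to B$ along $f\colon A\to D$ is the cofibre of $\col{-f}{x}$. By Fact \ref{F}(4), it exists and the map from $D$ to it is an inflation. Pullbacks of deflations are dual.

Let $X$ be the pullback of an inflation $X'\to Y'$, with cofibre $Z$, and a deflation $Y\to Y'$. Then $X\to Y$ is the fibre of the deflation $Y\to Z$, hence an inflation. Also $X\to X'$ is a deflation with the same fibre $F$ as $Y\to Y'$. Both $F\to X\to X'$ and $F\to Y\to Y'$ are cofibre sequences, so the square is a pushout by the pasting law. The remaining condition is dual.
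\end{proof}

The model used in the next proof is a form of Drinfeld's quotient \cite{D}. Compare \cite{Ch} for quotients of exact dg categories by projective-injective objects.

\begin{prop}\label{PropModel}
If $\C$ is topological, then $(\uH,\FF)\simeq h\mathbf{E}$ for a small quasi-abelian $\infty$-category $\mathbf{E}$.
\end{prop}
\begin{proof}
Write $\C=h\mathbf{C}$ with $\mathbf{C}\subseteq\mathbf{A}$ full. Let $\mathbf{M}$ be the stable $\infty$-category of additive functors from $\mathbf{C}^{\mathrm{op}}$ to spectra. Connective mapping spectra define the Yoneda embedding $y\colon\mathbf{C}\to\mathbf{M}$, and the mapping spectrum from $yX$ to $F$ is $F(X)$ \cite[\S C.1.5]{Lu}. Let $L$ be the exact localization of $\mathbf{M}$ onto the functors vanishing on $\Wcal$. The fibre of $F\to LF$ lies in the localizing subcategory generated by $y\Wcal$. Put $q=Ly$, and let $\ul{\mathbf{C}}\supseteq\mathbf{E}$ be the full subcategories on $q\C$ and $q\Hcal$. Note that $\Map(qX,qY)=\Omega^\infty(qY(X))$.

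\emph{Step 1: $h\ul{\mathbf{C}}=\uC$.} Put $F_0=yY$. Let $F_{n+1}$ be the cofibre of $\bigoplus yW[n]\to F_n$, the sum running over all $W\in\Wcal$ and all elements of $\pi_nF_n(W)$. Inductively $\pi_iF_n(W)=0$ for $i<n$, so $qY=\mathrm{colim}\,F_n$. Moreover $\pi_0F_n=\uC(-,Y)$ for all $n\ge1$.

\emph{Step 2: $q$ sends $\Wcal$-epic conflations to fibre sequences in $\ul{\mathbf{C}}$, and $\Wcal$-monic conflations to cofibre sequences.} Lift the conflation to a cofibre sequence $A\to B\to C$ of $\mathbf{A}$. The cofibre $G$ of $yA\to\fib(yB\to yC)$ has homotopy only in degree $-1$, where it is the cokernel of $\C(-,B)\to\C(-,C)$. In the $\Wcal$-epic case $LG=G$, so $G$ is also the cofibre of $qA\to\fib(qB\to qC)$. This map is therefore bijective on $\pi_i$ for $i\ge0$, which is the first claim.

For the second, let $\Phi(F)$ be the cofibre of $F(C)\to\fib(F(B)\to F(A))$. The functor $\Phi$ preserves colimits. The spectrum $\Phi(yY)$ has homotopy only in degree $-1$, where it is the cokernel of $\C(B,Y)\to\C(A,Y)$. In the $\Wcal$-monic case $\Phi(y\Wcal)=0$. Hence $\Phi(qY)\simeq\Phi(yY)$, and the claim follows as before.

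\emph{Step 3: $\mathbf{E}$ is quasi-abelian.} Let $U\in\Ucal$ and $Y\in\C^+$. By (L1) and Step 2, there is $S\in\Ucal$ with $\Map(qS,qY)\simeq\Omega\Map(qU,qY)$. Since $\uC(\Ucal,Y)=0$, induction on $i$ gives $\pi_i\Map(qU,qY)=0$ for all $i$ and $U$. Step 2 applied to \eqref{ZConf} now shows that $z_M$ induces $\Map(qZ_M,qY)\simeq\Map(qM,qY)$ for every $M$.

Consequently, in \eqref{Std} the morphism $q(z_Mg)$ is a cofibre of $qf$ in $\mathbf{E}$. So $\mathbf{E}$ has cofibres, and they are $\FF$-deflations by Theorem \ref{ThmMain}. Fibres are dual. By Step 2 and Lemma \ref{LemExact}, the $\FF$-inflations and $\FF$-deflations make $\mathbf{E}$ exact, hence quasi-abelian.

\emph{Step 4: the extension groups agree.} By Lemma \ref{LemExact}, the full subcategory $\mathbf{H}\subseteq\mathbf{C}$ on $\Hcal$ is exact. Its exact sequences are the cofibre sequences of $\mathbf{A}$ with terms in $\Hcal$ and class in $\FF$, so $h\mathbf{H}=(\Hcal,\FF)$. By Step 2, $q\colon\mathbf{H}\to\mathbf{E}$ is exact. It thus induces a natural homomorphism $\phi$ from $\FF$ to the extension functor of $h\mathbf{E}=\uH$, compatible with realizations. If $\phi\delta=0$, the deflation of $\delta$ splits in $\uH$, so $\delta=0$. Any extension $\xi$ of $h\mathbf{E}$ has the same deflation as some $\phi\delta$. By (ET3)$^{\mathrm{op}}$, $\xi=a_*\phi\delta=\phi(a_*\delta)$ for some $a$. So $\phi$ is bijective.
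\end{proof}

For the converse we use a recognition criterion for intervals, analogous to the one for hearts in \cite[Proposition 1.3.13]{BBD}.

\begin{prop}\label{PropInterval}
Let $\Ecal$ be an extension-closed subcategory of a triangulated category $\D$, which generates $\D$ as a triangulated category. Put
\begin{align*}
\Ucal_0&=\{X\in\Ecal\ast\Ecal[1]\mid\D(X,\Ecal[i])=0\text{ for all }i\le0\},\\
\Tcal_0&=\{X\in\Ecal[-1]\ast\Ecal\mid\D(\Ecal[i],X)=0\text{ for all }i\ge0\}.
\end{align*}
If $\Ecal\ast\Ecal[1]\subseteq\Ucal_0\ast\Ecal$ and $\Ecal[-1]\ast\Ecal\subseteq\Ecal\ast\Tcal_0$, then $\Ecal$ is an interval in $\D$. The linked pair constructed below satisfies \eqref{Swap} whenever its heart $\Ecal$ is left integral.
\end{prop}
\begin{proof}
Let $\Pcal$ and $\Ucal$ be the extension closures of $\bigcup_{i\ge0}\Ecal[i]$ and $\bigcup_{i\ge0}\Ucal_0[i]$. Let $\Ncal$ and $\Tcal$ be those of $\bigcup_{i\le0}\Ecal[i]$ and $\bigcup_{i\le0}\Tcal_0[i]$. Then
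\[ \Ucal\subseteq\Pcal,\qquad\Tcal\subseteq\Ncal,\qquad\D(\Ucal,\Ncal)=0=\D(\Pcal,\Tcal). \]
The associativity of $\ast$ gives the following rule.
\begin{itemize}
\item[($\dagger$)] Let $\Ycal$ be extension-closed, and let $\Xcal$ be the extension closure of a class $\Gcal$. If $\Ycal\ast\Gcal\subseteq\Xcal\ast\Ycal$, then $\Ycal\ast\Xcal\subseteq\Xcal\ast\Ycal$, and $\Xcal\ast\Ycal$ is extension-closed.
\end{itemize}
We have $\Ecal\ast\Ucal_0\subseteq\Ecal\ast\Ecal[1]\subseteq\Ucal\ast\Ecal$, and the extensions in $\Ecal\ast\Ucal_0[i]$ split for $i\ge1$. By ($\dagger$), $\Ucal\ast\Ecal$ is extension-closed. It is closed under $[1]$ since $\Ecal[1]\subseteq\Ucal\ast\Ecal$. Hence $\Pcal=\Ucal\ast\Ecal$, and dually $\Ncal=\Ecal\ast\Tcal$.

Next, $\Tcal\ast\Ecal\subseteq\Ncal\subseteq\Pcal\ast\Tcal$, and the extensions in $\Tcal\ast\Ecal[i]$ split for $i\ge1$. By ($\dagger$), $\Pcal\ast\Tcal$ is extension-closed. It contains every $\Ecal[i]$, so
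\[ \D=\Pcal\ast\Tcal=\Ucal\ast\Ecal\ast\Tcal=\Ucal\ast\Ncal. \]
Thus $(\D_1^{\le0},\D_1^{\ge1})=(\Pcal,\Tcal)$ and $(\D_2^{\le-1},\D_2^{\ge0})=(\Ucal,\Ncal)$ define $t$-structures as in Example \ref{ExLinked}(4). For $X\in\Pcal\cap\Ncal$, a triangle $U\to X\to E$ with $U\in\Ucal$ and $E\in\Ecal$ is the truncation triangle for the second $t$-structure, so $U=0$. Hence $\Pcal\cap\Ncal=\Ecal$.

Suppose that the heart is left integral. For $X\in\Tcal\ast\Ucal_0$, take a triangle $P\to X\to T$ with $P\in\Pcal$ and $T\in\Tcal$. Then $P\in\Tcal[-1]\ast\Tcal\ast\Ucal_0\subseteq\Tcal\ast\Ucal_{\mathrm{epi}}$. Since $\Pcal$ is the class $\C^-$ of this pair, Theorem \ref{ThmInt} gives $P\in\Ucal$. So $\Tcal\ast\Ucal_0\subseteq\Ucal\ast\Tcal$. The extensions in $\Tcal\ast\Ucal_0[i]$ split for $i\ge1$, and ($\dagger$) yields \eqref{Swap}.
\end{proof}

\begin{thm}\label{ThmClass}
Up to equivalence of extriangulated categories, the following three classes coincide.
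\begin{enumerate}
\item Hearts of linked pairs on topological extriangulated categories.
\item Homotopy categories of small quasi-abelian $\infty$-categories.
\item Intervals in homotopy categories of small stable $\infty$-categories.
\end{enumerate}
\end{thm}
\begin{proof}
Example \ref{ExLinked}(4) gives $(3)\subseteq(1)$, and Proposition \ref{PropModel} gives $(1)\subseteq(2)$. Let $\mathbf{E}$ be as in (2). Embed it in a stable $\infty$-category $\mathbf{D}$ by Fact \ref{FactInf}(2), and replace $\mathbf{D}$ by the stable subcategory it generates. We check the hypotheses of Proposition \ref{PropInterval} for $\Ecal=h\mathbf{E}$ and $\D=h\mathbf{D}$. By duality, it suffices to show $\Ecal\ast\Ecal[1]\subseteq\Ucal_0\ast\Ecal$.

Let $M$ and $C$ be the cofibres of a morphism $A\to B$ of $\mathbf{E}$, taken in $\mathbf{D}$ and in $\mathbf{E}$ respectively. Complete the comparison map to a triangle $U\to M\xr{m}C$. We claim that $U\in\Ucal_0$. As $B\to C$ is a deflation, its fibre $I$ in $\mathbf{D}$ lies in $\Ecal$. The octahedral axiom gives a triangle $A\to I\to U$, so $U\in\Ecal\ast\Ecal[1]$.

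For $E\in\Ecal$, both $\Map(C,E)$ and $\Map(M,E)$ are the fibre of $\Map(B,E)\to\Map(A,E)$. Hence $m^*\colon\D(C,E[i])\to\D(M,E[i])$ is bijective for $i\le0$. It is also injective for $i=1$. Indeed, let $E\to X\xr{p}C\xr{\xi}E[1]$ be a triangle with $\xi m=0$. Then $m$ lifts to $X\in\Ecal$, so $m=psm$ for some $s\colon C\to X$. This forces $ps=1$ and $\xi=0$. The long exact sequence now gives $\D(U,E[i])=0$ for $i\le0$.
\end{proof}

\begin{cor}\label{CorReal}
A small additive category is integral and quasi-abelian if and only if it is equivalent to the heart of a twin cotorsion pair on a triangulated category satisfying \eqref{Swap}.
\end{cor}
\begin{proof}
The ``if'' part follows from Corollaries \ref{CorTwin} and \ref{CorInt}. Conversely, apply the proof of Theorem \ref{ThmClass} to the nerve of the category. The resulting pair is twin by Corollary \ref{CorTwin}, and satisfies \eqref{Swap} by Proposition \ref{PropInterval}.
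\end{proof}

The twin pairs in this proof have no nonzero morphism from $\Ucal$ to $\Tcal$. For them, either of Nakaoka's inclusions $\Ucal\subseteq\Scal\ast\Tcal$ and $\Tcal\subseteq\Ucal\ast\Vcal$ forces $\Scal=\Ucal$, and so an abelian heart. The category of finitely generated free abelian groups is integral and quasi-abelian, but not abelian. Hence \eqref{Swap} is strictly weaker than his condition.

\begin{rem}
For ordinary quasi-abelian categories, the realization as an interval is due to Schneiders \cite{Sc}; see also \cite{R} and \cite[Appendix B]{BV}. For the enhanced abelian $n$-truncated categories of \cite{St,Mo}, realization theorems are also known (see \cite{MNO}, where an enhanced theory of hearts of $n$-cotorsion pairs is announced). Theorem \ref{ThmClass} requires an $\infty$-categorical model, whereas \S\S2--6 do not. We do not know whether every quasi-triangulated category without such a model is a heart.
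\end{rem}

\end{document}
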